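\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\io}{\in\omega}
\newcommand{\bo}{{\beta\omega}}
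\newcommand{\seqn}[1]{\langle#1\colon n\io\rangle}
\newcommand{\seqk}[1]{\langle#1\colon k\io\rangle}
\newcommand{\seqj}[1]{\langle#1\colon j\io\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Continuous images of Grothendieck compact spaces]{Continuous images of Grothendieck compact spaces and the $\ell_1$-Grothendieck property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\k{a}kol, Sobota, and Zdomskyy proved that every infinite basically disconnected compact space has a continuous image with the $\ell_1$-Grothendieck property but without the Grothendieck property. They asked, in the language of Boolean algebras, whether this holds for all spaces with the Grothendieck property. We prove in ZFC that it holds for those which have the weak subsequential separation property, in particular for F-spaces and for Stone spaces of subsequentially complete algebras, and for those whose space $C(K)$ contains $\ell_\infty$. We then answer the question in the negative under the Continuum Hypothesis, by constructing an infinite separable totally disconnected compact space with the Grothendieck property each of whose continuous images either has that property or contains a non-trivial convergent sequence. The existence of such a space is also consistent with every possible value of the continuum.
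\end{abstract}

\maketitle

\section{Introduction}

A compact space $K$ has \textit{the Grothendieck property} if weak* convergence and weak convergence agree for sequences of Radon measures on $K$, that is, if $C(K)$ is a Grothendieck space. K\k{a}kol, Sobota, and Zdomskyy \cite{KSZ} studied the weaker \textit{$\ell_1$-Grothendieck property}, in which only sequences of purely atomic measures are taken into account. Each of the two properties expresses the absence of complemented copies of $c_0$: the first in the Banach space $C(K)$ (\cite{Cem84}), the second in the space $C_p(K)$, where both $C(K)$ and $c_0$ carry the pointwise topology (\cite{BKS19}, \cite{KSZ}). For every compact space we have
\begin{equation}\label{eq:implications}
\text{Grothendieck}\ \Longrightarrow\ \ell_1\text{-Grothendieck}\ \Longrightarrow\ \text{no non-trivial convergent sequences}.
\end{equation}

An example of Plebanek \cite{Ple05} shows that the first implication cannot be reversed. Building on it, K\k{a}kol, Sobota, and Zdomskyy \cite[Theorem 5.3]{KSZ} proved that it fails to be reversible for some continuous image of any infinite basically disconnected compact space. They suggested that Haydon's Subsequential Completeness Property might suffice for this, and posed the following question, which appears also in the survey of Gonz\'alez and Kania. (A Boolean algebra is said to have one of our properties if its Stone space has it.)

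\begin{question}[{\cite[Question 5.8]{KSZ}, \cite[Problem 11]{GK21}}]\label{ques:main}
Does every infinite Boolean algebra with the Grothendieck property contain a subalgebra with the $\ell_1$-Grothendieck property and without the Grothendieck property?
\end{question}

We first extend their theorem in ZFC. The following notion was introduced for Boolean algebras by Koszmider and Shelah \cite{KS13}, and for Stone spaces our formulation is equivalent to theirs.

\begin{definition}\label{def:wssp}
A sequence $\seqn{E_n}$ of closed subsets of a compact space $K$ is \textit{separated} if its terms have pairwise disjoint open neighborhoods. The space $K$ has \textit{the weak subsequential separation property} (in short, \textit{the WSSP}) if for every such sequence there is a continuous function $f\colon K\to[0,1]$ which equals $0$ on $E_n$ for infinitely many $n$ and equals $1$ on $E_n$ for infinitely many $n$. We call $f$ \textit{a witness} for the sequence.
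\end{definition}

\begin{restatable*}{theorem}{thmpositive}\label{thm:positive}
Let $K$ be an infinite compact space satisfying one of the following conditions:
\begin{enumerate}
\item $K$ has the WSSP and the $\ell_1$-Grothendieck property;
\item $K$ has the Grothendieck property and $C(K)$ contains an isomorphic copy of $\ell_\infty$.
\end{enumerate}
Then there is a closed set $F\sub K$ such that the quotient space $K/F$ has the $\ell_1$-Grothendieck property but not the Grothendieck property.
\end{restatable*}

Condition (1) covers all infinite compact F-spaces, including connected ones, and it confirms the suggestion about subsequentially complete algebras (Corollary \ref{cor:classes}). The argument of \cite{KSZ} takes suprema of prescribed sequences of clopen sets, whereas the WSSP gives no control over which subsequence gets separated. We overcome this by finding in $K$ a copy of $\bo$ which no sequence of probability measures approaches from the outside.

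Our main result shows that some hypothesis beyond the Grothendieck property is needed. Consistently, both implications in \eqref{eq:implications} are reversible for all continuous images of a single Grothendieck space.

\begin{restatable*}{theorem}{thmnegative}\label{thm:negative}
Assume the Continuum Hypothesis. There is a separable totally disconnected compact space $K$ of weight $\omega_1$, with the Grothendieck property and without isolated points, such that for every closed subspace $H$ of $K$ and every continuous surjection $\varphi\colon H\to L$ the following are equivalent:
\begin{enumerate}
\item $L$ has the Grothendieck property;
\item $L$ has the $\ell_1$-Grothendieck property;
\item $L$ contains no non-trivial convergent sequences;
\item only finitely many fibers of $\varphi$ have more than one point, and each of them has finite boundary in $H$.
\end{enumerate}
Moreover, every model of ZFC has a ccc extension, with the same value of the continuum, in which such a space exists.
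\end{restatable*}

\begin{restatable*}{corollary}{coranswer}\label{cor:answer}
Under the Continuum Hypothesis, and consistently with every possible value of the continuum, the answer to Question \ref{ques:main} is negative.
\end{restatable*}

We do not know whether a counterexample to Question \ref{ques:main} exists in ZFC. A space as in Theorem \ref{thm:negative} is necessarily an Efimov space (Remark \ref{rem:efimov}), so a ZFC proof of that theorem would solve the Efimov problem.

The construction follows the scheme by which Talagrand \cite{Tal80} obtained, under the Continuum Hypothesis, a Grothendieck space $C(K)$ with no quotient isomorphic to $\ell_\infty$. In particular, our promises of the first kind are a variant of one of his inductive conditions. Making the closure of a sequence contain whole fibers of an inverse system is an idea of Fedorchuk \cite{Fed76}. Here it is applied to sequences of pairs of points, which is what controls the continuous images. The closest recent work is by Kania and K\k{a}kol, who used $\diamondsuit$ to obtain a version of Talagrand's space without disjoint homeomorphic non-metrizable closed subspaces (\cite{KK26a}), and a space $K$ with the $\ell_1$-Grothendieck property such that $C_p(K)$ has no infinite-dimensional separable quotient (\cite{KK26b}). A Grothendieck algebra of size $\omega_1$ was previously added by $\sigma$-centered forcing, for a different purpose, by G{\l}odkowski and Widz \cite{GW24}.

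\section{Preliminaries and notation}

Compact spaces are Hausdorff, measures are Radon, and $\frakc$ is the continuum. ``Almost all'' means ``all but finitely many''. \textit{An antichain} is a sequence of pairwise disjoint non-empty clopen sets. By $K/F$ we denote the space obtained from $K$ by collapsing a non-empty closed set $F$ to a point. Finite spaces are considered to have the Grothendieck property.

We shall use the following known facts.
\begin{itemize}
\item[(F1)] A compact space has the $\ell_1$-Grothendieck property if and only if every weak* null sequence of finitely supported measures on it converges to $0$ in norm (\cite[Theorem 4.1]{KSZ}).
\item[(F2)] The class of Grothendieck Banach spaces is closed under quotients, closed subspaces of finite codimension, and direct sums with finite-dimensional spaces (see \cite{GK21}).
\item[(F3)] An infinite compact space without non-trivial convergent sequences is not scattered. Hence it maps continuously onto $[0,1]$ and carries a non-atomic probability measure (see \cite{Sem71}).
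\item[(F4)] Every bounded sequence of measures has a subsequence of the form $\seqn{\mu_n'+\mu_n''}$, where the measures $\mu_n'$ are pairwise singular and $\seqn{\mu_n''}$ is weakly convergent. This is the Kadec--Pe{\l}czy\'nski--Rosenthal splitting lemma combined with the Eberlein--\v{S}mulian theorem (see \cite[Section 5.2]{AK06}).
\item[(F5)] If $\seqn{m_n}$ is a bounded sequence of finitely additive measures on $\wp(\omega)$, then there is an infinite set $M\sub\omega$ such that $|m_n|(M\sm\{n\})<1/2$ for all $n\in M$ (Rosenthal's lemma, see \cite[Chapter VII]{Die84}).
\end{itemize}

\section{Collapsing a closed set}

In this section we reduce Theorem \ref{thm:positive} to finding a suitably placed copy of $\bo$.

\begin{definition}
A closed subset $F$ of a compact space $K$ \textit{attracts} a sequence $\seqn{\mu_n}$ of probability measures on $K$ if $\mu_n(F)=0$ for all $n$ and $\lim_n\mu_n(C)=0$ for every closed set $C\sub K\sm F$. The set $F$ is \textit{inert} if it attracts no sequence. It is \textit{discriminating} if it attracts some sequence, but no sequence of finitely supported measures.
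\end{definition}

If $F$ attracts $\seqn{\mu_n}$, then clearly $\mu_n(f)\to0$ for every $f\in C(K)$ vanishing on $F$.

\begin{lemma}\label{lem:restriction}
Let $F$ attract $\seqn{\mu_n}$, and let $B$ be a Borel set with $\limsup_n\mu_n(B)>0$. Let $F'$ be a closed set such that $F\cap\ol{B}\sub F'$ and $F'\cap B\sub F$. Then $F'$ attracts a subsequence of the normalized restrictions of the measures $\mu_n$ to $B$.
\end{lemma}
\begin{proof}
Take a subsequence along which $\mu_n(B)$ is bounded away from $0$. We have $\mu_n(F'\cap B)=0$, and if a closed set $C$ misses $F'$, then $C\cap\ol{B}$ misses $F$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $F$ be a discriminating subset of a compact space $K$.
\begin{enumerate}
\item If $\psi\colon K'\to K$ is a continuous surjection of compact spaces, then $\psi^{-1}[F]$ is discriminating in $K'$.
\item If $K$ has the $\ell_1$-Grothendieck property, then $K/F$ has the $\ell_1$-Grothendieck property but not the Grothendieck property.
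\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\psi^{-1}[F]$ attracts a sequence if and only if $F$ attracts its image under $\psi$. Every probability measure on $K$ is the image of a probability measure on $K'$, and images of finitely supported measures are finitely supported.

(2) Let $z\in K/F$ be the image of $F$, and identify $K\sm F$ with the complement of $z$. A sequence attracted by $F$ converges weak* to $\delta_z$ on $K/F$. Its terms vanish on $\{z\}$, so it does not converge weakly. Thus $K/F$ does not have the Grothendieck property.

Suppose that $K/F$ does not have the $\ell_1$-Grothendieck property. By (F1) it carries a weak* null sequence of finitely supported measures $\theta_n$ of norm $1$. Write $\theta_n=\mu_n+c_n\delta_z$, where $\mu_n$ is supported in $K\sm F$. Since $\theta_n(K/F)\to0$, we may assume that $\|\mu_n\|\ge1/3$ for all $n$. Let $C\sub K\sm F$ be closed, and let $f\colon K\to[0,1]$ be a continuous function equal to $1$ on $C$ and to $0$ on $F$. For $h\in C(K)$, the product $fh$ defines a continuous function on $K/F$, and $\mu_n(fh)=\theta_n(fh)\to0$. So the measures $f\cdot\mu_n$ form a weak* null sequence on $K$, and (F1) gives $|\mu_n|(C)\le\|f\cdot\mu_n\|\to0$. Hence $F$ attracts the finitely supported measures $|\mu_n|/\|\mu_n\|$, a contradiction.
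\end{proof}

The set in the next lemma is the one used in \cite{Ple05} and \cite[Section 5]{KSZ}. We include the short verification.

\begin{lemma}\label{lem:betaomega}
The space $\bo$ contains a discriminating set.
\end{lemma}
\begin{proof}
Fix an antichain $\seqn{A_n}$ of infinite subsets of $\bo$ and non-atomic probability measures $\nu_n$ with $\nu_n(A_n)=1$. Let $\zZ$ be the ideal of clopen sets $C$ with $\lim_n\nu_n(C)=0$, and put $F=\bo\sm\bigcup\zZ$. Every $A_n$ belongs to $\zZ$, and every closed set disjoint from $F$ is contained in a member of $\zZ$. So $F$ attracts $\seqn{\nu_n}$.

Suppose that $F$ attracts a sequence $\seqk{\mu_k}$ of finitely supported measures. Passing to a subsequence, assume that $\mu_k(A_0\cup\dots\cup A_k)<1/2$. Choose $C_k\in\zZ$ disjoint from $A_0\cup\dots\cup A_k$ and containing the rest of $\supp(\mu_k)$. The inequality $\nu_n(C_k)<2^{-k}$ holds for almost all $n$. As the measures $\nu_n$ are non-atomic, we can shrink $C_k$ so that it holds for all $n$. The set $C=\ol{\bigcup_kC_k}$ is clopen and $C\cap A_n=\bigcup_{k<n}C_k\cap A_n$. By dominated convergence, $\nu_n(C)\le\sum_k\nu_n(C_k)\to0$. Thus $C$ misses $F$, although $\mu_k(C)>1/2$ for all $k$, a contradiction.
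\end{proof}

\begin{proposition}\label{prop:inert}
If a compact space $K$ contains an inert copy $Y$ of $\bo$, then it contains a discriminating set.
\end{proposition}
\begin{proof}
Let $F\sub Y$ be discriminating in $Y$. Then $F$ attracts some sequence in $K$ as well. Suppose that it attracts a sequence $\seqn{\mu_n}$ of finitely supported measures on $K$. Since $Y$ is inert, Lemma \ref{lem:restriction} with $B=K\sm Y$ and $F'=Y$ shows that $\mu_n(Y)\to1$. The same lemma with $B=Y$ and $F'=F$ now yields a sequence of finitely supported measures on $Y$ attracted by $F$, which is impossible.
\end{proof}

\section{Separation properties and inert copies of $\bo$}

The following lemma is a topological form of the theorem of Koszmider and Shelah \cite[Theorem 1.4]{KS13}, and the proof is an adaptation of theirs.

\begin{lemma}\label{lem:cube}
Every infinite compact space $K$ with the WSSP maps continuously onto $[0,1]^\frakc$.
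\end{lemma}
\begin{proof}
The WSSP excludes non-trivial convergent sequences. By (F3), $K$ maps onto $[0,1]$, and hence there is a continuous surjection $h=\langle h_m\colon m\io\rangle$ of $K$ onto $[0,1]^\omega$. Let $\{M_\xi\colon\xi<\frakc\}$ be an almost disjoint family of infinite subsets of $\omega$. For each $\xi$ the sets
\[E^\xi_m=\{x\in K\colon h_m(x)=1\text{ and }h_l(x)=0\text{ for all }l\in M_\xi\text{ with }l<m\}\qquad(m\in M_\xi)\]
form a separated sequence. Let $f_\xi$ be a witness for it.

Given distinct $\xi_1,\dots,\xi_r$ and $\varepsilon_1,\dots,\varepsilon_r\in\{0,1\}$, choose $m_i\in M_{\xi_i}\sm\bigcup_{j\ne i}M_{\xi_j}$ such that $f_{\xi_i}=\varepsilon_i$ on $E^{\xi_i}_{m_i}$. If $h(x)$ is the characteristic function of $\{m_1,\dots,m_r\}$, then $x$ lies in all the sets $E^{\xi_i}_{m_i}$. By compactness, the range of $\langle f_\xi\colon\xi<\frakc\rangle$ contains $\{0,1\}^\frakc$. Reindex the functions by $\frakc\times\omega$. The functions $\sum_n2^{-n-1}f_{\xi,n}$, $\xi<\frakc$, are then the coordinates of the required surjection.
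\end{proof}

\begin{lemma}\label{lem:reduction}
Every infinite compact space $K$ with the WSSP has an infinite continuous image $K'$ with the WSSP such that $|C(K')|=\frakc$.
\end{lemma}
\begin{proof}
Build an increasing chain $\langle X_\alpha\colon\alpha<\omega_1\rangle$ of infinite-dimensional closed unital subalgebras of $C(K)$ of cardinality $\frakc$ with the following property: whenever $g_n\in X_\alpha$ and $g_ng_m=0$ for $n\ne m$, the algebra $X_{\alpha+1}$ contains a witness for $\seqn{g_n^{-1}(1)}$. The union of the chain is closed, so it is the algebra $C(K')$ for a continuous image $K'$ of $K$. By Urysohn's lemma, $K'$ has the WSSP.
\end{proof}

\begin{lemma}\label{lem:selection}
Let $F$ attract $\seqj{\mu_j}$, and let $V_k$ $(k\io)$ be closed sets with $\lim_j\mu_j(V_k)=0$. There are indices $j_0<j_1<\dots$ and continuous functions $g_k\colon K\to[0,1]$ such that $g_kg_l=0$ for $k\ne l$, $g_k$ vanishes on $F\cup V_k$, and $\mu_{j_k}(g_k^{-1}(1))>1/2$.
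\end{lemma}
\begin{proof}
We proceed by induction, keeping the closed support $S_i$ of each $g_i$ disjoint from $F$. At step $k$ the closed set $S=F\cup V_k\cup\bigcup_{i<k}S_i$ satisfies $\lim_j\mu_j(S)=0$. Choose a large $j_k$ and a closed set $C\sub K\sm S$ with $\mu_{j_k}(C)>1/2$. Let $g_k$ equal $1$ on $C$ and vanish on a neighborhood of $S$.
\end{proof}

In the next proof each potential sequence approaching our copy of $\bo$ is assigned a coordinate of the cube $[0,1]^\frakc$. We use that coordinate to enlarge the sets carrying the sequence before we apply the WSSP. Whichever subsequence the witness selects, there is then room to place the copy of $\bo$ in the zero set of the witness.

\begin{proposition}\label{prop:wssp}
If $K$ is an infinite compact space with the WSSP and $|C(K)|=\frakc$, then $K$ contains an inert copy of $\bo$.
\end{proposition}
\begin{proof}
Fix a continuous surjection of $K$ onto $[0,1]^\frakc$. Let $s\colon K\to[0,1]$ be one of its coordinates, and put $V_k=\{x\colon s(x)\ge2^{-k}\}$. Let $T$ be the set of all sequences $\tau=\seqk{g_k}$ of continuous functions $K\to[0,1]$ such that $g_kg_l=0$ for $k\ne l$ and $g_k$ vanishes on $V_k$. Since $|T|\le\frakc$, we can choose further coordinates $r_b$ for $b\sub\omega$ and $t_\tau$ for $\tau\in T$, all with different indices.

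For $\tau=\seqk{g_k}\in T$ put
\[E^\tau_k=g_k^{-1}(1)\cup\{x\in V_k\colon t_\tau(x)=2^{-k}\text{ and }g_i(x)=0\text{ for all }i<k\}.\]
This sequence is separated. To see this, take pairwise disjoint open intervals $J_k\ni2^{-k}$ and consider the open neighborhoods
\[\{x\colon g_k(x)>1/2\}\cup\{x\colon s(x)>2^{-k-1},\ t_\tau(x)\in J_k,\text{ and }g_i(x)<1/2\text{ for all }i<k\}.\]
The first parts of these sets are pairwise disjoint, and so are the second parts. The second part of the $k$-th set misses the first part of the $l$-th one: for $l<k$ by definition, and for $l>k$ because it is contained in $V_{k+1}\sub V_l$.

Let $f_\tau$ be a witness for $\seqk{E_k^\tau}$. For each $n$ choose $k(\tau,n)\ge n$ such that $f_\tau$ vanishes on $E^\tau_{k(\tau,n)}$. Choose points $d_n\in K$ satisfying
\[s(d_n)=2^{-n},\qquad r_b(d_n)=\chi_b(n)\quad(b\sub\omega),\qquad t_\tau(d_n)=2^{-k(\tau,n)}\quad(\tau\in T),\]
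and let $Y$ be the closure of $\{d_n\colon n\io\}$. The functions $r_b$ show that $Y$ is homeomorphic to $\bo$. If all terms of $\tau\in T$ vanish on $Y$, then $d_n\in E^\tau_{k(\tau,n)}$ for every $n$. Therefore
\begin{equation}\label{eq:vanish}
\text{if all terms of }\tau\in T\text{ vanish on }Y,\text{ then so does }f_\tau.
\end{equation}

Next, every singleton $\{d\}$ is inert. Indeed, if it attracted $\seqj{\mu_j}$, we could apply Lemma \ref{lem:selection} with empty sets in place of the $V_k$ and take a witness $f$ for $\seqk{g_k^{-1}(1)}$. Each of the closed sets $f^{-1}(0)$ and $f^{-1}(1)$ would have $\mu_j$-measure greater than $1/2$ for infinitely many $j$, but one of them misses $d$.

Suppose now that $Y$ attracts a sequence $\seqj{\mu_j}$. Since $V_k\cap Y=\{d_0,\dots,d_k\}$, the set $V_k$ is a finite union of closed sets $B$, each meeting $Y$ in at most one point. For each of them $\lim_j\mu_j(B)=0$, by Lemma \ref{lem:restriction} and the previous paragraph. Hence $\lim_j\mu_j(V_k)=0$ for all $k$. Lemma \ref{lem:selection} gives $\tau=\seqk{g_k}\in T$ whose terms vanish on $Y$ and satisfy $\mu_{j_k}(g_k^{-1}(1))>1/2$. The closed set $f_\tau^{-1}(1)$ contains $g_k^{-1}(1)$ for infinitely many $k$, and by \eqref{eq:vanish} it misses $Y$. This is a contradiction.
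\end{proof}

\thmpositive
\begin{proof}
By Lemma \ref{lem:quotient}(2) it suffices to find a discriminating subset of $K$.

Under (1), Lemma \ref{lem:reduction} and Propositions \ref{prop:wssp} and \ref{prop:inert} give such a subset of a continuous image of $K$. Its preimage in $K$ is discriminating by Lemma \ref{lem:quotient}(1).

Under (2), let $J\colon\ell_\infty\to C(K)$ be a bounded operator with $\|Jx\|\ge\|x\|$ for all $x$. Choose $d_n\in K$ with $|(J\chi_{\{n\}})(d_n)|\ge1$, and apply (F5) to the measures $m_n(b)=(J\chi_b)(d_n)$ to get a set $M$. Consider the operator $S$ on $\ell_\infty(M)$ given by $(Sx)(n)=(Jx)(d_n)$. It is within distance $1/2$ of a diagonal operator whose entries have modulus at least $1$, so it is invertible. We have $(JS^{-1}x)(d_n)=x(n)$ for all $x\in\ell_\infty(M)$ and $n\in M$. Consequently $Y=\ol{\{d_n\colon n\in M\}}$ is a copy of $\bo$, and the formula $Pf=JS^{-1}\langle f(d_n)\colon n\in M\rangle$ defines a bounded operator on $C(K)$ such that $f-Pf$ vanishes on $Y$.

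If $Y$ attracted a sequence $\seqj{\mu_j}$, the measures $\mu_j-P^*\mu_j$ would converge weak* to $0$. Since $P^*\mu_j$ is concentrated on $Y$, they all take the value $1$ on $K\sm Y$, contrary to the Grothendieck property. So $Y$ is inert, and Proposition \ref{prop:inert} applies.
\end{proof}

\begin{corollary}\label{cor:classes}
Every infinite compact F-space has a continuous image with the $\ell_1$-Grothendieck property and without the Grothendieck property. The answer to Question \ref{ques:main} is positive for all algebras with the WSSP. In particular, it is positive for algebras with the Subsequential Completeness Property \cite{Hay81}, the Subsequential Interpolation Property \cite{Fre84}, or the Subsequential Separation Property \cite{Hay01}.
\end{corollary}
\begin{proof}
Compact F-spaces have the Grothendieck property (\cite{See68}). They have the WSSP because disjoint cozero sets in them are completely separated. The three listed properties imply both the WSSP and the Grothendieck property (see \cite{KS13} and the cited papers). Finally, if $K$ is totally disconnected, then so is $K/F$, and its clopen algebra is a subalgebra of that of $K$.
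\end{proof}

\section{A Grothendieck space with few continuous images}

We first isolate two properties which imply the equivalences in Theorem \ref{thm:negative}, and then construct a space having both.

\subsection{Two properties and their consequences}

For a totally disconnected compact space $K$ consider the following statements.
\begin{itemize}
\item[(S)] For every antichain $\seqn{A_n}$, clopen sets $B_n\sub A_n$, and probability measures $\lambda_n$ on $K$, there is a clopen set $G$ such that $\lambda_n((G\cap A_n)\triangle B_n)<1/10$ for infinitely many $n$.
\item[(R)] For every antichain $\seqn{A_n}$ and points $x_n\ne y_n$ in $A_n$, there are an infinite set $M\sub\omega$ and non-empty closed $G_\delta$-sets $X,Y\sub K$ such that every neighborhood of $X$ contains $x_n$ for almost all $n\in M$, and
\[X\times Y\sub\ol{\{(x_n,y_n)\colon n\in M\}}.\]
\end{itemize}

The next lemma is standard.

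\begin{lemma}\label{lem:disjoint}
Let $\seqn{\lambda_n}$ be pairwise singular probability measures on a totally disconnected compact space. There are $n_0<n_1<\dots$ and an antichain $\seqk{A_k}$ with $\lambda_{n_k}(A_k)>9/10$.
\end{lemma}
\begin{proof}
Take pairwise disjoint Borel sets $E_n$ with $\lambda_n(E_n)=1$, and a weak* cluster point $\rho$ of the sequence. Suppose that $U=\bigcup_{i<k}A_i$ satisfies $\rho(U)<1/10$. Then $\lambda_n(U)<1/10$ for infinitely many $n$, and we choose such an $n=n_k$ so large that $\rho(U\cup E_{n_k})<1/10$. Take a closed set $E\sub E_{n_k}\sm U$ with $\lambda_{n_k}(E)>9/10$. Let $A_k$ be a clopen neighborhood of $E$ which misses $U$ and satisfies $\rho(U\cup A_k)<1/10$.
\end{proof}

\begin{proposition}\label{prop:S}
If $K$ satisfies {\rm(S)}, then $K$ has the Grothendieck property.
\end{proposition}
\begin{proof}
Otherwise there is a weak* null sequence $\seqn{\mu_n}$ with no weakly null subsequence. We may assume that $\mu_n=\mu'_n+\mu''_n$ as in (F4). If $\mu$ is the weak limit of the measures $\mu_n''$, then $\mu_n'\to-\mu$ weak*. We have $\liminf_n\|\mu_n'\|>0$, since otherwise $\mu=0$ and a subsequence of $\seqn{\mu_n}$ is weakly null. Normalizing the differences $\mu'_{2n}-\mu'_{2n+1}$ for large $n$, we obtain a weak* null sequence $\seqn{\theta_n}$ of pairwise singular measures of norm $1$.

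By Lemma \ref{lem:disjoint} we may assume that $|\theta_n|(A_n)>9/10$ for an antichain $\seqn{A_n}$. Choose clopen sets $B_n\sub A_n$ with $|\theta_n(B_n)|>2/5$, and apply (S) with $\lambda_n=|\theta_n|$. For infinitely many $n$ we get
\[|\theta_n(G)|\ge|\theta_n(B_n)|-|\theta_n|((G\cap A_n)\triangle B_n)-|\theta_n|(K\sm A_n)>1/5,\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:R}
Let $K$ satisfy {\rm(S)} and {\rm(R)}, let $H\sub K$ be closed, and let $\varphi\colon H\to L$ be a continuous surjection. Then conditions {\rm(1)--(4)} of Theorem \ref{thm:negative} are equivalent.
\end{proposition}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are \eqref{eq:implications}.

(3)$\Rightarrow$(4). Whenever $x_0,y_0,x_1,y_1,\dots$ are pairwise distinct points, Lemma \ref{lem:disjoint} applied to the measures $\frac12(\delta_{x_n}+\delta_{y_n})$ shows that (R) applies to a subsequence of the pairs $(x_n,y_n)$. We use this twice.

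Suppose that infinitely many fibers of $\varphi$ have more than one point. Take $x_n\ne y_n$ in the $n$-th one, and let $M$, $X$, $Y$ be given by (R). The set $\{(x,y)\in H^2\colon\varphi(x)=\varphi(y)\}$ is closed, so it contains $X\times Y$. Hence $\varphi$ is constant on $X$, say with value $z$. The pairwise distinct points $\varphi(x_n)$, $n\in M$, then converge to $z$, contradicting (3).

Suppose that a fiber $F=\varphi^{-1}(z)$ has infinite boundary in $H$. Applying (R) to points of this boundary, we find a non-empty closed $G_\delta$-subset $X$ of $K$ contained in it. Write $X=\bigcap_kV_k$ for a decreasing sequence of clopen sets, and pick $w_k\in(V_k\cap H)\sm F$. Every neighborhood of $X$ contains almost all $V_k$, so $\varphi(w_k)\to z$. Since $\varphi(w_k)\ne z$, this again contradicts (3).

(4)$\Rightarrow$(1). Let $F$ be the union of the fibers with more than one point, and let $H'=\ol{H\sm F}$. The set $H'\cap F$ is finite and contains all fibers of $\varphi\restriction H'$ with more than one point. So $C(\varphi[H'])$ is isometric to a subspace of finite codimension in $C(H')$, and $C(H')$ is a quotient of $C(K)$. Moreover, $L\sm\varphi[H']$ is finite. By Proposition \ref{prop:S} and (F2), $C(L)$ is a Grothendieck space.
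\end{proof}

\subsection{Promises and tasks}

We shall construct a continuous inverse system $\langle K_\alpha,\pi_\alpha^\beta\colon\alpha\le\beta\le\omega_1\rangle$ with $K_0=2^\omega$. At a successor step we choose disjoint open sets $W^0_\beta,W^1_\beta\sub K_\beta$ and put
\[K_{\beta+1}=G^0_\beta\cup G^1_\beta,\qquad\text{where}\quad G^i_\beta=(K_\beta\sm W^{1-i}_\beta)\times\{i\}.\]
The map $\pi_\beta^{\beta+1}$ is the projection onto the first coordinate. Let $\aA_\alpha$ be the algebra of clopen subsets of $K_\alpha$. It is countable for $\alpha<\omega_1$.

All bonding maps are surjective, and we identify a subset of $K_\alpha$ with its preimages in the later spaces. Thus the algebras $\aA_\alpha$ form a continuous increasing chain, $\aA_{\beta+1}$ is generated by $\aA_\beta$ and $G^1_\beta$, and $W^i_\beta\sub G^i_\beta$. For $p\in K_\alpha$ we write $[p]$ for the set $\{p\}$, so in later spaces $[p]$ is the fiber over $p$.

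\begin{definition}
Let $\alpha<\omega_1$ and $\alpha\le\beta\le\omega_1$.
\begin{enumerate}
\item \textit{A promise of the first kind at $\alpha$} is an antichain $\seqn{A_n}$ in $\aA_\alpha$. It is \textit{kept at $\beta$} if for every finite $\fF\sub\aA_\beta$ there are infinitely many $n$ such that $C\cap A_n\in\aA_\alpha$ for all $C\in\fF$.
\item \textit{A promise of the second kind at $\alpha$} consists of points $p,q\in K_\alpha$ and pairwise disjoint non-empty closed sets $P_n,Q_n\sub K_\alpha$, indexed by an infinite subset of $\omega$, such that every neighborhood of $p$ contains almost all $P_n$ and every neighborhood of $q$ contains almost all $Q_n$. It is \textit{kept at $\beta$} if, whenever $C\in\aA_\beta$ meets $[p]$ and $C'\in\aA_\beta$ meets $[q]$, there are infinitely many $n$ with $P_n\sub C$ and $Q_n\sub C'$.
\end{enumerate}
\end{definition}

The stage $\alpha$ is regarded as a part of the promise. A promise at $\alpha$ is kept at $\alpha$. It is kept at a limit stage $\beta>\alpha$ provided that it is kept at all stages in $[\alpha,\beta)$.

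\textit{A task} for a promise $\seqn{A_n}$ of the first kind at $\alpha$ is a sequence $\seqn{(B_n,\lambda_n,p_n,q_n)}$, where $B_n\in\aA_\alpha$, $B_n\sub A_n$, $\lambda_n$ is a probability measure on $K_\alpha$, and $p_n\ne q_n$ are points of $K_\alpha$ lying in $A_n$. A task will usually be treated long after stage $\alpha$, when its points and measures have many different lifts. The promise of the first kind makes all these lifts behave alike along a subsequence.

\begin{lemma}\label{lem:prepare}
Let $\seqn{A_n}$ be a promise of the first kind at $\alpha$ which is kept at $\beta<\omega_1$, and consider a task for it. There are an infinite set $M\sub\omega$, a non-negative measure $\rho$ on $K_\beta$, and points $p,q\in K_\beta$ such that:
\begin{itemize}
\item[(a)] for every $C\in\aA_\beta$ we have $C\cap A_n\in\aA_\alpha$ for almost all $n\in M$, and $\lim_{n\in M}\lambda_n(C\cap A_n)=\rho(C)$;
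\item[(b)] the points $p,q$ and the sets $[p_n],[q_n]$, $n\in M$, form a promise of the second kind at $\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\aA_\beta$ is countable, a diagonal argument gives $M$ satisfying the first part of (a). Shrinking $M$, we may assume that all the limits in (a) exist. They define a non-negative finitely additive measure on $\aA_\beta$, and hence a measure $\rho$ on $K_\beta$.

Pick a point of $K_\beta$ in each $[p_n]$, and shrink $M$ so that these points converge to some $p$. Let $C\in\aA_\beta$ contain $p$. For almost all $n\in M$ the set $C\cap A_n$ meets $[p_n]$ and belongs to $\aA_\alpha$, so it contains $[p_n]$. We obtain $q$ in the same way.
\end{proof}

A choice of $M,\rho,p,q$ as above is \textit{a preparation} of the task at $\beta$. The task is \textit{carried out at $\beta$} if, for some preparation at $\beta$, the promise in (b) is kept at $\omega_1$, and
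\begin{equation}\label{eq:carried}
G^1_\beta\cap A_n\in\aA_\alpha\quad\text{and}\quad\lambda_n((G^1_\beta\cap A_n)\triangle B_n)<1/10\quad\text{for infinitely many }n.
\end{equation}

\begin{lemma}\label{lem:final}
Suppose that $\aA_0$ is dense in $\aA_{\omega_1}$. Suppose also that every antichain in $\aA_{\omega_1}$ is, for arbitrarily large $\alpha<\omega_1$, a promise at $\alpha$ each of whose tasks is carried out at some stage. Then $K=K_{\omega_1}$ has all the properties listed in Theorem \ref{thm:negative}.
\end{lemma}
\begin{proof}
As $\aA_0$ is countable, atomless, and dense, $K$ is separable and has no isolated points. We may therefore verify (S) and (R) together. Let $A_n,B_n,\lambda_n,x_n,y_n$ be as in these statements. Choose $\alpha$ as in the hypothesis so large that all $B_n$ belong to $\aA_\alpha$ and the projections $p_n,q_n$ of $x_n,y_n$ to $K_\alpha$ are different for every $n$. Together with the images of the measures $\lambda_n$ on $K_\alpha$, these objects form a task. Let it be carried out at $\beta$, with a preparation $M,\rho,p,q$.

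By \eqref{eq:carried}, the set $G=G^1_\beta$ is as required in (S). For (R) put $X=[p]$ and $Y=[q]$. These are non-empty closed $G_\delta$-subsets of $K$. Every neighborhood of $X$ contains a member of $\aA_\beta$ containing $[p]$, and hence contains $x_n\in[p_n]$ for almost all $n\in M$. Since the promise in (b) is kept at $\omega_1$, every clopen rectangle meeting $X\times Y$ contains $(x_n,y_n)$ for some $n\in M$.

Propositions \ref{prop:S} and \ref{prop:R} now apply. The weight of $K$ is at most $\omega_1$, and it is uncountable because $K$ has no non-trivial convergent sequences.
\end{proof}

\subsection{The successor step}

Fix $\beta<\omega_1$ and assume that $K_\beta$ has no isolated points. For a finite set $R$ of non-negative measures on $K_\beta$, let $\Sp_R$ be the set of all pairs $(U_0,U_1)$ of disjoint elements of $\aA_\beta$ such that
\[\sigma(U_0\cup U_1)<1/10\quad\text{for all }\sigma\in R.\]
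A pair \textit{extends} another one if it is larger in both coordinates. We consider four types of conditions on a pair $(U_0,U_1)$. In them, $C,C'\in\aA_\beta$, $i,j\in\{0,1\}$, $m\io$, and a finite set $\fF\sub\aA_\beta$ are parameters.
\begin{itemize}
\item[(D0)] Either $C\sub U_{1-i}$ or $C\cap U_i\ne\emptyset$.
\item[(D1)] (For a promise $\seqn{A_n}$ of the first kind at $\alpha$, kept at $\beta$.) For some $n\ge m$ we have $A_n\sub U_0\cup U_1$ and $E\cap A_n\in\aA_\alpha$ for all $E\in\fF\cup\{U_1\}$.
\item[(D2)] (For a promise of the second kind, kept at $\beta$.) Either $C\cap[p]\sub U_{1-i}$, or $C'\cap[q]\sub U_{1-j}$, or for some $n\ge m$ we have $P_n\sub C\cap U_i$ and $Q_n\sub C'\cap U_j$.
\item[(D3)] (For a task as in Lemma \ref{lem:prepare}, with a preparation $M,\rho,p,q$ at $\beta$.) For some $n\ge m$ we have $A_n\sub U_0\cup U_1$, $U_1\cap A_n\in\aA_\alpha$, and $\lambda_n((U_1\cap A_n)\triangle B_n)<1/10$.
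\end{itemize}
There are countably many conditions (D0), and countably many conditions are associated with each promise and each prepared task.

\begin{lemma}\label{lem:dense}
Every pair in $\Sp_R$ has an extension in $\Sp_R$ satisfying any given condition of type {\rm(D0)}, {\rm(D1)}, or {\rm(D2)}. The same is true of {\rm(D3)}, provided that $\rho\in R$.
\end{lemma}
\begin{proof}
Fix $(U_0,U_1)\in\Sp_R$ and put $U=U_0\cup U_1$. Call a closed set $E$ \textit{small} if $\sigma(U\cup E)<1/10$ for all $\sigma\in R$. Almost all terms of a sequence of pairwise disjoint closed sets are small, and every small set has a small clopen neighborhood.

(D0) If $C\not\sub U_{1-i}$, then $C\sm U_{1-i}$ is infinite, so it contains a non-empty small clopen set. Add this set to $U_i$.

(D1) Since the promise is kept at $\beta$, there is $n\ge m$ such that $A_n$ is small and $E\cap A_n\in\aA_\alpha$ for all $E\in\fF\cup\{U_1\}$. Add $A_n\sm U_1$ to $U_0$.

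(D2) Suppose that the first two alternatives fail, so that $C\sm U_{1-i}$ meets $[p]$ and $C'\sm U_{1-j}$ meets $[q]$. Since the promise is kept at $\beta$, there is $n\ge m$ such that $P_n\sub C\sm U_{1-i}$, $Q_n\sub C'\sm U_{1-j}$, and $P_n\cup Q_n$ is small. Choose disjoint clopen sets $V\supseteq P_n$ and $V'\supseteq Q_n$ such that $V\cup V'$ is small, $V\cap U_{1-i}=\emptyset$, and $V'\cap U_{1-j}=\emptyset$. Add $V$ to $U_i$ and $V'$ to $U_j$. The two resulting sets are disjoint, whether or not $i=j$.

(D3) Since $\rho(U)<1/10$, Lemma \ref{lem:prepare}(a) gives $n\in M$, $n\ge m$, such that $A_n$ is small, $U_0\cap A_n$ and $U_1\cap A_n$ belong to $\aA_\alpha$, and $\lambda_n(U\cap A_n)<1/10$. Put
\[U_1'=U_1\cup(B_n\sm U),\qquad U_0'=U_0\cup\big(A_n\sm(B_n\cup U)\big).\]
Then $A_n\sub U_0'\cup U_1'$, $U_1'\cap A_n\in\aA_\alpha$, and $(U_1'\cap A_n)\triangle B_n\sub U\cap A_n$.
\end{proof}

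A family $\gG$ of pairs of disjoint clopen sets which is directed under extension determines disjoint open sets $W_\beta^i=\bigcup\{U_i\colon(U_0,U_1)\in\gG\}$, and thus the space $K_{\beta+1}$. We say that $\gG$ \textit{meets} a condition if some member of $\gG$ satisfies it.

\begin{lemma}\label{lem:generic}
Let $K_{\beta+1}$ be determined by $\gG$.
\begin{enumerate}
\item If $\gG$ meets all conditions {\rm(D0)}, then $\aA_\beta$ is dense in $\aA_{\beta+1}$.
\item If $\gG$ meets all conditions associated with a promise kept at $\beta$, then that promise is kept at $\beta+1$.
\item If $\gG$ meets all conditions associated with a prepared task, then \eqref{eq:carried} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $C\cap G^i_\beta$, where $C\in\aA_\beta$ and $i\in\{0,1\}$, form a base of $K_{\beta+1}$, and $U_i\sub G^i_\beta$ for every $(U_0,U_1)\in\gG$. In particular, if $A_n\sub U_0\cup U_1$, then $G^1_\beta\cap A_n=U_1\cap A_n$. This proves (3). It also proves (2) for promises of the first kind, because every finite subset of $\aA_{\beta+1}$ lies in the algebra generated by $G^1_\beta$ and some finite $\fF\sub\aA_\beta$.

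For (1), let $C\cap G^i_\beta\ne\emptyset$. Then $C\not\sub W_\beta^{1-i}$, so by (D0) some $C\cap U_i$ is a non-empty element of $\aA_\beta$ contained in $C\cap G^i_\beta$.

Finally, consider a promise of the second kind, and basic sets $C\cap G^i_\beta$ meeting $[p]$ and $C'\cap G^j_\beta$ meeting $[q]$. Then $C\cap[p]\not\sub W_\beta^{1-i}$ and $C'\cap[q]\not\sub W_\beta^{1-j}$, so no member of $\gG$ satisfies either of the first two alternatives in (D2). The third alternative gives arbitrarily large $n$ with $P_n\sub C\cap G^i_\beta$ and $Q_n\sub C'\cap G^j_\beta$.
\end{proof}

\subsection{The construction}

\thmnegative
\begin{proof}
In both cases we verify the hypotheses of Lemma \ref{lem:final}.

Assume first the Continuum Hypothesis. For $\alpha<\omega_1$ there are then $\omega_1$ antichains in $\aA_\alpha$, and at most $\omega_1$ tasks for each promise at $\alpha$. At each stage $\beta<\omega_1$ we select one promise of the first kind at $\beta$, and one task for a promise of the first kind selected at a stage $\le\beta$. By the usual bookkeeping we arrange that every antichain in $\aA_{\omega_1}$ is selected at uncountably many stages, and that every task for a selected promise of the first kind is selected at some stage.

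Assume inductively that $\aA_0$ is dense in $\aA_\beta$, so that $K_\beta$ has no isolated points, and that all promises selected so far are kept at $\beta$. These assumptions are preserved at limit stages. Prepare the current task by Lemma \ref{lem:prepare}, obtaining $M,\rho,p,q$, and select also the resulting promise of the second kind. Only countably many promises have been selected. By Lemma \ref{lem:dense} there is an increasing sequence $\gG$ in $\Sp_{\{\rho\}}$ which meets all conditions (D0), all conditions associated with the selected promises, and all conditions associated with the current task. Let $\gG$ determine $K_{\beta+1}$. By Lemma \ref{lem:generic}, the inductive assumptions are preserved and \eqref{eq:carried} holds. In the end every selected promise is kept at $\omega_1$, so every selected task is carried out.

For the last assertion, start with an arbitrary model $V$. We define a finite support iteration $\langle\PP_\beta,\dot\QQ_\beta\colon\beta<\omega_1\rangle$, with intermediate models $V_\beta$, together with the algebras $\aA_\beta\in V_\beta$. Points, closed sets, and measures on $K_\beta$ are identified with ultrafilters, filters, and finitely additive measures on the countable algebra $\aA_\beta$. Promises and tasks are thus coded by reals. Being kept at $\beta$, being a preparation at $\beta$, and the conditions (D0)--(D3) are absolute.

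In $V_\beta$, let $\QQ_\beta$ consist of all triples $(U_0,U_1,R)$ such that $R$ is a finite set of non-negative measures on $K_\beta$ and $(U_0,U_1)\in\Sp_R$. One triple extends another if it is larger in all three coordinates. The pairs occurring in the generic filter determine $K_{\beta+1}$. Finitely many triples with the same pair have a common extension, so $\QQ_\beta$ is $\sigma$-centered, and it has size $\frakc$. Hence $\PP_{\omega_1}$ is ccc and preserves the value of $\frakc$, and each real of $V_{\omega_1}$ belongs to some $V_\beta$ with $\beta<\omega_1$.

By Lemmas \ref{lem:dense} and \ref{lem:generic} and genericity, $\aA_0$ is dense in $\aA_{\omega_1}$, and every promise at $\alpha$ which belongs to $V_\alpha$ is kept at all later stages. Every antichain in $\aA_{\omega_1}$ is such a promise for all sufficiently large $\alpha$. It remains to show that every task for such a promise is carried out.

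Let a condition $r$ force that $\dot t$ is a task for a promise of the first kind at $\alpha$ belonging to $V_\alpha$. After extending $r$, we may assume that for some countable $\beta\ge\alpha$ we have $r\in\PP_\beta$ and $\dot t$ is a $\PP_\beta$-name. Choose $\PP_\beta$-names for a preparation $M,\rho,p,q$ of the task at $\beta$, and extend $r$ by putting $(\emptyset,\emptyset,\{\dot\rho\})$ at coordinate $\beta$. By Lemmas \ref{lem:dense} and \ref{lem:generic}, this extension forces \eqref{eq:carried}. The associated promise of the second kind at $\beta$ belongs to $V_\beta$, so it is kept at $\omega_1$. Thus the conditions forcing that the task is carried out are dense below $r$.
\end{proof}

Subalgebras of the clopen algebra of $K$ correspond to totally disconnected continuous images of $K$. So the equivalence of (1) and (2) for $H=K$ gives the following.

\coranswer

\begin{remark}\label{rem:efimov}
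Let $K$ be as in Theorem \ref{thm:negative}. It has no non-trivial convergent sequences, and by Lemmas \ref{lem:quotient} and \ref{lem:betaomega} it contains no copy of $\bo$. So $K$ is an Efimov space. Also, no two disjoint infinite closed subspaces of $K$ are homeomorphic. Indeed, otherwise their union would map two-to-one onto a space with the Grothendieck property, contrary to the implication (1)$\Rightarrow$(4). A Grothendieck space with this last feature was obtained under $\diamondsuit$ in \cite[Theorems A and B]{KK26a}.
\end{remark}

By Theorem \ref{thm:positive}, a counterexample to Question \ref{ques:main} has no infinite subalgebra with both the WSSP and the Grothendieck property, and the space of continuous functions on its Stone space does not contain $\ell_\infty$. Our results leave the following question open.

\begin{question}
Is there a counterexample to Question \ref{ques:main} in ZFC? Is there one under Martin's axiom and the negation of the Continuum Hypothesis?
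\end{question}

\end{document}
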